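\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\od}{\mathrm{o}}
\newcommand{\KdV}{\mathrm{KdV}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\no}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Givental formula and topological recursion: a short proof]
{A short proof of the identification of the Givental formula with
topological recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Dunin-Barkowski, Orantin, Shadrin and Spitz showed that Givental's ancestor
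potential is computed by the topological recursion on a local spectral curve.
We derive their theorem, for an arbitrary $R$-matrix, from the Virasoro
constraints for the Kontsevich--Witten tau-function by means of a commutator, a
geometric series and a residue. The proof uses no sums over graphs, no
factorization of the Givental operator and no period integrals.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Givental theory}
At a semi-simple point, an $N$-dimensional Frobenius manifold determines a
diagonal matrix $\Delta$ and a symplectic matrix series $R$.
Givental~\cite{Giv01} quantized these data and formed the ancestor potential
\begin{equation}\label{eq:intro}
Z=\hat R\hat\Delta Z_{\KdV}^{\otimes N},
\end{equation}
where $Z_{\KdV}$ is the generating function of the integrals of $\psi$-classes
over the moduli spaces of curves. By a theorem of Teleman~\cite{Tel}, the
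partition function of every semi-simple conformal cohomological field theory is
of this form. Formula~\eqref{eq:intro} makes sense for any symplectic $R$, and
we work in that generality.

\subsection{Topological recursion theory}
The recursion of Eynard and Orantin~\cite{EO} starts from a curve with two
functions $x,y$ and a two-point function $B$. It produces forms $\omega_{g,n}$
by taking residues at the critical points of $x$, so the curve may be replaced
by $N$ discs around these points. The main theorem of Dunin-Barkowski, Orantin,
Shadrin and Spitz~\cite[Theorem~4.1]{DOSS} prescribes $y$ and $B$ on the discs
in terms of $R$ and $\Delta$. It asserts that the coefficients of $\omega_{g,n}$
in a certain basis $W^i_k$, $k\geq0$, are then the Taylor coefficients of
$\log Z$.

\subsection{Goals of the paper}
Our goal is a simpler proof of this theorem. We know of three earlier
approaches. All of them, like ours, start from the Witten--Kontsevich theorem,
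which amounts to the case $N=1$, $R=\Id$.

The original proof expands both sides as sums over decorated graphs. On the
spectral curve side it follows Eynard~\cite{Eyn} and resums the trivalent graphs
of the recursion by moving contours. The weights of the leaves are then matched
by induction. Chekhov and Norbury~\cite{CN} extended the result to irregular
curves.

The second approach has two stages. One first identifies the recursion with an
auxiliary partition function, in which translated copies of $Z_{\KdV}$ are
coupled by the exponential of a second order operator. This stage goes back to
Kostov and Orantin~\cite{KO}, and has a general formulation in terms of Airy
structures~\cite{KS,ABCO,BBCCN}. One then passes to $Z$, using Givental's
factorization of $\hat R$ \cite[Proposition~7.3]{Giv01} and a change of basis of
forms. The recent proof of Xiong and Zhou~\cite{XZ} is of this kind. There the
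first stage is a comparison, in coefficients, with the Virasoro constraints for
higher Weil--Petersson volumes.

The third approach, due to Milanov~\cite{Mil}, is the closest to ours. We take
from it the idea of conjugating the Virasoro constraints by $\hat R$ itself (see
also~\cite{Ale}). Milanov works with the periods of a singularity, and notes
that the argument extends to semi-simple Frobenius manifolds with an Euler
field. He uses Givental's expansion of the periods~\cite{Giv03}, a conjugation
formula for the Virasoro field from~\cite{BM}, the propagators of the periods,
and a separately proved orthogonality relation between them.

Our point is that the dictionary of~\cite{DOSS} already contains everything this
strategy needs. Let $E_k$ be the odd part of $W_k$, and continue the sequence to
negative $k$. One commutator shows that conjugation by $\hat R$ rewrites the
free field in the basis $E_k$ (Lemma~\ref{lem:field}). A geometric series shows
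that the dictionary says exactly that the odd parts of $y\,dx$ and $B$ are
\[
\sum_i\Delta_i^{-1/2}E^i_{-2}(z)
\qquad\text{and}\qquad
\sum_i\sum_{k\geq0}(-1)^kE^i_k(z)E^i_{-k-1}(w)
\]
(Lemma~\ref{lem:dictionary}). The second formula replaces three separate
computations. It gives the constant term of the conjugated constraints, it gives
the terms of the recursion that contain $B$, and it shows that the residue in
the recursion reproduces $W_k$. The conjugated constraints, divided by the odd
part of $y\,dx$, are then the recursion itself. Thus we need no graphs, no
auxiliary partition function, no factorization of $\hat R$ and no Frobenius
manifold. We also assume no property of the recursion, not even the symmetry of
$\omega_{g,n}$.

The individual tools are known. Lemma~\ref{lem:field} is the basic property of
Givental's quantization, and the $E_k$ are formal counterparts of the period
vectors of~\cite{Giv03,Mil}. Point splitting is standard in conformal field
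theory, cf.~\cite{KO}. The passage from a loop equation to the recursion by a
projection is taken from~\cite{BEO,BS}. We prove what we use of each of them.
What is new is the shortened argument.

\subsection{Organization of the paper}
Section~\ref{sec:givental} defines the Givental operator and computes its action
on a free field. Section~\ref{sec:tr} defines the local topological recursion.
Section~\ref{sec:main} states and proves the theorem. The only results quoted
without proof are the Virasoro and dilaton equations for $Z_{\KdV}$, stated in
Theorem~\ref{thm:WK}. We do not return to the application to
$\C\mathrm{P}^1$ given in~\cite{DOSS}.

\section{Givental group action on a free field}\label{sec:givental}

\subsection{Givental group action}\label{sec:action}
Fix non-zero numbers $\Delta_1,\dots,\Delta_N$ together with their square roots,
and $N\times N$ matrices $r_l$, $l\geq1$, with $r_l^\T=(-1)^{l+1}r_l$. Put
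\[
R(a)=\sum_{l\geq0}R_la^l:=\exp\Big(\sum_{l\geq1}r_la^l\Big),
\qquad
\one:=(\Delta_1^{-1/2},\dots,\Delta_N^{-1/2})^\T .
\]
Then $R(a)R(-a)^\T=\Id$. Our matrices act on columns, so the entry $R^i_j$
of~\cite{DOSS} stands in row $i$ and column $j$. For $d\geq0$, let $v_d$ be the
column of variables $v^{d,1},\dots,v^{d,N}$, let $\partial_d$ be the column of
the corresponding derivatives, and let $q_d:=v_d-\delta_{d,1}\one$. The Givental
operator is $\hat R:=e^A$, where $A:=\sum_{l\geq1}(-1)^l\hat r_l$ and
\begin{equation}\label{eq:rhat}
\hat r_l:=\sum_{d\geq0}(r_lq_d)^\T\partial_{d+l}
+\frac\hbar2\sum_{m=0}^{l-1}(-1)^{m+1}(r_l\partial_m)^\T\partial_{l-1-m}.
\end{equation}
Let
\[
Z_{\KdV}(\hbar;t):=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}
\sum_{d_1,\dots,d_n}t_{d_1}\cdots t_{d_n}
\int_{\overline{\mathcal M}_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
\]
Formula~\eqref{eq:intro} means $Z=\hat RZ_0$, where
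\[
Z_0:=\prod_{i=1}^N
Z_{\KdV}\big(\Delta_i\hbar;\{\Delta_i^{1/2}v^{d,i}\}_{d\geq0}\big).
\]

We recall why $Z$ is well defined. Give $\hbar$ weight $3$ and $v^{d,i}$ weight
$1-d$, so that $\hbar^{g-1}v^{d_1,i_1}\cdots v^{d_n,i_n}$ has weight
$3g-3+n-\sum d_j$. All our operators act on formal series in $\hbar^{\pm1}$ and
$v$ whose weights are bounded from below. In such a series, the part with a
given power of $\hbar$ and a given degree in $v$ is a polynomial. The series
$Z_0$ has weight $0$, and $\hat r_l$ raises weights by $l$. Hence $\hat R$ is
well defined and invertible. Moreover, for $f$ of a fixed weight, each
coefficient of $\hat Rf$ is a fixed finite linear combination of coefficients of
$f$.

The series $F:=\log Z$ has the form $\sum_{g\geq0}\hbar^{g-1}F_g$, and $F_g$ has
terms of degree $n$ only for $2g-2+n>0$. Indeed, $G=\log(e^{sA}Z_0)$ has
non-negative weights, and $\partial_sG$ is $AG$ plus a combination of terms
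$\hbar\,\partial G\,\partial G$. In each weight this expression involves only
lower weights of $G$, so by induction no power of $\hbar$ below $\hbar^{-1}$
appears. The only unstable monomial of non-negative weight is $1$. It does not
occur, because the weight $0$ part of $F$ is $\log Z_0$.

\subsection{The free field}
Let $\Sigma$ be the disjoint union of $N$ formal discs, each with a coordinate
$z$. A \emph{form} on $\Sigma$ is an element of $\C((z))\,dz$ on each disc, and
it is \emph{holomorphic} if it has no poles. We write $\varphi(-z)$ for the
pull-back of $\varphi$ under $z\mapsto-z$, and
$\varphi^\od(z):=\frac12(\varphi(z)-\varphi(-z))$ for the odd part. Thus
$z^{2k}dz$ is odd, and an even holomorphic form vanishes at $z=0$.

For $k\geq0$ define odd forms supported on the $i$-th disc by
\[
e^i_k:=\frac{(2k+1)!!}{z^{2k+2}}\,dz,\qquad
e^i_{-k-1}:=\frac{(-1)^kz^{2k}}{(2k-1)!!}\,dz,
\]
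where $(-1)!!=1$. For $k\in\Z$ introduce the rows of forms
\begin{equation}\label{eq:E}
e_k:=(e_k^1,\dots,e_k^N),\qquad E_k:=\sum_{l\geq0}e_{k-l}R_l .
\end{equation}
The operator $D\varphi:=-d\big(\varphi/(z\,dz)\big)$ preserves parity and sends
$e_k$ to $e_{k+1}$ for all $k\in\Z$. Hence $DE_k=E_{k+1}$.

Define columns of operators by $P_k:=\hbar\,\partial_k$ and
$P_{-k-1}:=(-1)^kq_k$ for $k\geq0$. For all $k,m\in\Z$, the operator $P_k$
changes weights by $k+2$, and
\begin{equation}\label{eq:heis}
[P^i_k,P^j_m]=(-1)^k\hbar\,\delta_{ij}\,\delta_{k+m,-1}.
\end{equation}
We use two fields built from these operators:
\[
J(z):=\sum_{k\in\Z}e_k(z)P_k,\qquad J_R(z):=\sum_{k\in\Z}E_k(z)P_k .
\]

\begin{lemma}\label{lem:field}
We have $\hat R\,J(z)\,\hat R^{-1}=J_R(z)$.
\end{lemma}

\begin{proof}
Equation~\eqref{eq:rhat} can be written as
\[
\hat r_l=\frac1{2\hbar}\sum_{m\in\Z}(-1)^{m+1}(r_lP_m)^\T P_{l-1-m},
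\]
since the terms with indices $m$ and $l-1-m$ are equal by
$r_l^\T=(-1)^{l+1}r_l$. Now~\eqref{eq:heis} gives
$[\hat r_l,P_k]=(-1)^lr_lP_{k+l}$, so $[A,P_k]=\sum_lr_lP_{k+l}$.
Exponentiating, we get $\hat RP_k\hat R^{-1}=\sum_lR_lP_{k+l}$. Multiply by
$e_k(z)$ and sum over $k$.
\end{proof}

\subsection{Virasoro constraints}
We quote the Witten--Kontsevich theorem~\cite{Wit,Kon} in the form given
in~\cite{DVV}, together with the dilaton equation~\cite{Wit}.

\begin{theorem}\label{thm:WK}
In this statement let $q_d=t_d-\delta_{d,1}$, $\partial_d=\partial/\partial t_d$
and $\partial_{-1}=0$. For every $m\geq-1$, the series $Z_{\KdV}$ is annihilated
by
\begin{multline*}
L_m=\sum_{d\geq0}\frac{(2d+2m+1)!!}{(2d-1)!!}\,q_d\partial_{d+m}
+\frac\hbar2\sum_{\substack{k,l\geq0\\k+l=m-1}}
(2k+1)!!\,(2l+1)!!\,\partial_k\partial_l\\
+\delta_{m,-1}\frac{q_0^2}{2\hbar}+\frac{\delta_{m,0}}8 .
\end{multline*}
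It is also annihilated by $\sum_dq_d\partial_d+2\hbar\partial_\hbar+\frac1{24}$.
\end{theorem}

The rescaling by $\Delta_i$ does not change the form of these operators. Let
colons denote normal ordering, which puts the derivatives to the right. On the
$i$-th disc, the coefficient of $z^{-2m-2}dz^2$ in the bracket below is
$-2\hbar L_m$, written in the variables $v^{d,i}$. Therefore
\begin{equation}\label{eq:vir}
\Big(\no{J(z)J(-z)}-\frac{\hbar\,dz^2}{4z^2}\Big)Z_0=O(z^2).
\end{equation}
Here and below, $O(z^2)$ is an expression that contains only terms $z^mdz^2$
with $m\geq2$, on every disc.

\section{Topological recursion}\label{sec:tr}

This section contains the definitions on the spectral curve side. We keep the
conventions of~\cite[Section~3.1]{DOSS} and allow all series to be formal.

\subsection{Local spectral curves}
A \emph{local spectral curve} consists of functions $x,y$ on $\Sigma$ and a
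symmetric two-point function $B=B_{\KdV}+B_{\reg}$. For $z$ on the $i$-th disc
and $w$ on the $j$-th disc, they are given by
\begin{gather*}
x=z^2+c_i,\qquad y=\sum_{k\geq0}h^i_kz^k,\qquad h^i_1\neq0,\\
B_{\KdV}(z,w)=\delta_{ij}\frac{dz\,dw}{(z-w)^2},\qquad
B_{\reg}(z,w)=\sum_{k,l\geq0}B^{i,j}_{k,l}z^kw^l\,dz\,dw .
\end{gather*}
Let $\check h_k$ and $\check B_{k,l}$ be the columns and matrices with entries
\[
\check h^i_k:=2\,(2k-1)!!\,h^i_{2k-1},\qquad
\check B^{i,j}_{k,l}:=(2k-1)!!\,(2l-1)!!\,B^{i,j}_{2k,2l}.
\]

\subsection{The projection and the basis of forms}
For a bidifferential $S(z,w)$, we write $S^{\bullet\od}$ for its part that is
odd in $w$, and $S^{\od\od}$ for its part that is odd in both variables. The
expansion of $B$ in powers of $w$ defines rows of forms $d\xi_k$:
\begin{equation}\label{eq:xi}
B^{\bullet\od}(z,w)=\sum_{k\geq0}(-1)^k\,d\xi_k(z)\,e_{-k-1}(w)^\T .
\end{equation}
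The contribution of $B_{\KdV}$ to $d\xi_k$ is $e_k$, so $d\xi_k-e_k$ is
holomorphic. Let $\Res$ denote the sum of the residues at the centres of the $N$
discs, and put
\[
(\Pi\varphi)(z):=\Res_{w}\ \varphi(w)\cdot\frac12\int_{-w}^wB(z,\cdot).
\]
The integral is an odd power series in $w$, so $\Pi$ kills holomorphic forms and
even forms. By~\eqref{eq:xi}, $\Pi e_k=d\xi_k$ for $k\geq0$. Hence $\Pi$ is a
projection onto the span of the forms $d\xi^i_k$. Every form in this span has a
holomorphic even part. We set
\begin{equation}\label{eq:W}
W_k=(W_k^1,\dots,W_k^N):=\Pi\,D^kd\xi_0,\qquad k\geq0 .
\end{equation}
For the curves considered in~\cite{DOSS}, the projection in~\eqref{eq:W} may be
omitted; see Remark~\ref{rem:conventions}.

\subsection{Local topological recursion}

\begin{definition}
Put $\omega_{0,1}:=0$ and $\omega_{0,2}:=B$. For $2g-1+n>0$ and
$I=\{1,\dots,n\}$, define
\begin{equation}\label{eq:TR}
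\omega_{g,n+1}(\,\cdot\,,z_I):=
\Pi\left(\frac{Q_{g,n}(z,-z)}{(y(z)-y(-z))\,dx(z)}\right),
\end{equation}
where $\Pi$ acts in the variable $z$, and
\begin{multline}\label{eq:Q}
Q_{g,n}(z,w):=\omega_{g-1,n+2}(z,w,z_I)\\
+\sum_{\substack{g_1+g_2=g\\I_1\sqcup I_2=I}}
\omega_{g_1,|I_1|+1}(z,z_{I_1})\,\omega_{g_2,|I_2|+1}(w,z_{I_2}).
\end{multline}
The first term is absent for $g=0$, and the factors $B(z,z_m)$ and $B(w,z_m)$
are expanded in powers of $z$ and $w$. For $g\geq2$ define, as usual,
\begin{equation}\label{eq:Fg}
\omega_{g,0}:=\frac1{2-2g}\Res_z\ \omega_{g,1}(z)\int_0^zy\,dx .
\end{equation}
\end{definition}

Writing out $\Pi$ in~\eqref{eq:TR} gives the familiar recursion kernel
\[
\frac{\int_{-z}^zB(z_0,\cdot)}{2\,(y(z)-y(-z))\,dx(z)}.
\]

\section{Identification of the two theories}\label{sec:main}

We now state the theorem of~\cite{DOSS}, rewrite its hypothesis in terms of the
forms $E_k$, and deduce the recursion from~\eqref{eq:vir}.

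\begin{theorem}\label{thm:main}
Let $R$, $\Delta$ and $Z=\exp\sum_g\hbar^{g-1}F_g$ be as in
Section~\ref{sec:action}. Take any local spectral curve such that
\begin{align}
\sum_{k,l\geq0}\check B_{k,l}\,a^kb^l&=\frac{\Id-R(-a)R(-b)^\T}{a+b},
\label{eq:dictB}\\
\sum_{k\geq1}\check h_k\,a^{k-1}&=-R(-a)\one ;\label{eq:dicty}
\end{align}
in particular, $h^i_1=-1/(2\Delta_i^{1/2})$. Then the forms $W^i_k$ are linearly
independent, and for $2g-2+n>0$ we have
\begin{equation}\label{eq:main}
\omega_{g,n}(z_1,\dots,z_n)=
\sum_{\substack{d_1,\dots,d_n\\i_1,\dots,i_n}}
\frac{\partial^nF_g}{\partial v^{d_1,i_1}\cdots\partial v^{d_n,i_n}}
\bigg|_{v=0}\ \prod_{m=1}^nW^{i_m}_{d_m}(z_m).
\end{equation}
Consequently,
\[
Z=\exp\sum_{2g-2+n>0}\frac{\hbar^{g-1}}{n!}\,
\omega_{g,n}\Big|_{W^i_d=v^{d,i}} .
\]
\end{theorem}

\subsection{The dictionary}
Consider the following power series in $w$:
\begin{align*}
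C(z,w)&:=\sum_{k\geq0}(-1)^ke_k(z)\,e_{-k-1}(w)^\T=B_{\KdV}^{\od\od}(z,w),\\
C_R(z,w)&:=\sum_{k\geq0}(-1)^kE_k(z)\,E_{-k-1}(w)^\T .
\end{align*}

\begin{lemma}\label{lem:dictionary}
Under the hypotheses of the theorem:
\begin{itemize}
\item[(i)] $(y\,dx)^\od=E_{-2}\one$;
\item[(ii)] $B^{\od\od}_{\reg}=C_R-C$, that is, $B^{\od\od}=C_R$;
\item[(iii)] $W_k=\Pi E_k$ and $W_k^\od=E_k$ for $k\geq0$, and
\begin{equation}\label{eq:BW}
B^{\bullet\od}(z,w)=\sum_{k\geq0}(-1)^kW_k(z)\,E_{-k-1}(w)^\T .
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $(y\,dx)^\od=\sum_{k\geq1}(-1)^ke_{-k-1}\check h_k$,
and~\eqref{eq:dicty} says that $(-1)^k\check h_k=R_{k-1}\one$.

(ii) Encode a sum $\sum_{k,l}e_{-k-1}(z)M_{k,l}\,e_{-l-1}(w)^\T$ by the matrix
series $\sum_{k,l}M_{k,l}a^kb^l$. Then $C$ is encoded by
$\sum_{k\geq0}(-1)^ka^{-k-1}b^k\,\Id=\Id/(a+b)$. By~\eqref{eq:E}, $C_R$ is
encoded by $R(a)R(b)^\T/(a+b)$. Finally, $B^{\od\od}_{\reg}$ is encoded by
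$\sum\check B_{k,l}(-a)^k(-b)^l$, which by~\eqref{eq:dictB} equals
$(R(a)R(b)^\T-\Id)/(a+b)$.

(iii) The coefficient of $w^0dw$ in $B^{\od\od}=C_R$ gives $d\xi_0^\od=E_0$.
Since $D$ preserves parity and $\Pi$ kills even forms, we get
$W_k=\Pi D^kE_0=\Pi E_k$. Let $\Pi$ act in the variable $z$. By~\eqref{eq:xi} it
fixes $B^{\bullet\od}$, so $B^{\bullet\od}=\Pi B^{\od\od}=\Pi C_R$, which
is~\eqref{eq:BW}. The part of~\eqref{eq:BW} that is odd in $z$ must equal $C_R$.
As $E_{-k-1}$ is $e_{-k-1}$ plus terms of higher order, this forces
$W_k^\od=E_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
The $W^i_k$ are linearly independent, because $W_k^\od=E_k$ is $e_k$ plus less
singular terms. Introduce the derivations
\[
\nabla_z:=\sum_{k\geq0}W_k(z)\,\partial_k,\qquad
\nabla^\od_z=\sum_{k\geq0}E_k(z)\,\partial_k .
\]
The right hand side of~\eqref{eq:main} is
$\eta_{g,n}:=\nabla_{z_1}\cdots\nabla_{z_n}F_g|_{v=0}$. From now on, $Q_{g,n}$
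denotes the expression~\eqref{eq:Q} with every stable $\omega$ replaced by
$\eta$. For $n\geq1$ it suffices to show that the $\eta_{g,n}$
satisfy~\eqref{eq:TR}, since the recursion has only one solution.

\subsubsection{Conjugation}
By~\eqref{eq:heis},
\begin{align*}
J(z)J(w)&=\no{J(z)J(w)}+\hbar\,C(z,w),\\
J_R(z)J_R(w)&=\no{J_R(z)J_R(w)}+\hbar\,C_R(z,w).
\end{align*}
Lemmas~\ref{lem:field} and~\ref{lem:dictionary}(ii) therefore give
\[
\hat R\,\no{J(z)J(w)}\,Z_0
=\big(\no{J_R(z)J_R(w)}+\hbar B^{\od\od}_{\reg}(z,w)\big)Z .
\]
Put $w=-z$. This substitution commutes with $\hat R$ by
Section~\ref{sec:action}: it adds up multiples of the series
$\no{P^i_kP^i_l}Z_0$ with fixed $k+l$, which have the same weight, and each
monomial occurs in only finitely many of them. Now use~\eqref{eq:vir} and divide
by $Z=e^F$. Since $B_{\KdV}(z,-z)=-dz^2/(4z^2)$, we obtain
\begin{equation}\label{eq:loop}
\Phi(z)\Phi(-z)+\hbar^2\nabla^\od_z\nabla^\od_{-z}F
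+\hbar\,(B_{\KdV}+B^{\od\od}_{\reg})(z,-z)=O(z^2),
\end{equation}
where
\[
\Phi(z):=Z^{-1}J_R(z)Z=\sum_{k\geq0}(-1)^kE_{-k-1}(z)\,q_k+\hbar\nabla^\od_zF .
\]

\subsubsection{Expansion}
Let $2g-1+n>0$. Apply $\nabla_{z_1}\cdots\nabla_{z_n}$ to~\eqref{eq:loop}, set
$v=0$, and take the coefficient of $\hbar^g$. The first sum in $\Phi$ is affine
in $v$. By Lemma~\ref{lem:dictionary}, its value at $v=0$ is $(y\,dx)^\od$, and
$\nabla_{z_m}$ sends it to $B^{\bullet\od}(z_m,z)$. The second summand of $\Phi$
produces the odd parts in $z$ of the stable $\eta$. So the Leibniz rule gives
two terms containing $(y\,dx)^\od=\frac12(y(z)-y(-z))\,dx$, together with the
terms of~\eqref{eq:Q} reduced to their odd parts:
\begin{equation}\label{eq:loopgn}
(y(z)-y(-z))\,dx(z)\cdot\eta^\od_{g,n+1}(z,z_I)=Q^{\od\od}_{g,n}(z,-z)+O(z^2).
\end{equation}
Here $\eta^\od$ is the odd part in $z$. The last term of~\eqref{eq:loop}
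contributes only for $(g,n)=(1,0)$. In that case $Q_{1,0}=B$, and
$Q^{\od\od}_{1,0}$ is to be read as $B_{\KdV}+B^{\od\od}_{\reg}$.

We may replace $Q^{\od\od}_{g,n}$ by $Q_{g,n}$ in~\eqref{eq:loopgn}. To see
this, let $S=B_{\reg}$ if $(g,n)=(1,0)$, and $S=Q_{g,n}$ otherwise. Since
$S(z,w)$ is symmetric, its two parts of mixed parity cancel at $w=-z$. Its part
that is even in both variables is holomorphic, hence divisible by $zw$. Thus
$S(z,-z)=S^{\od\od}(z,-z)+O(z^2)$.

\subsubsection{Projection}
The form $(y(z)-y(-z))\,dx$ vanishes to order exactly two on each disc, because
$h^i_1\neq0$. Dividing by it, we find that
\[
\eta^\od_{g,n+1}(z,z_I)-\frac{Q_{g,n}(z,-z)}{(y(z)-y(-z))\,dx(z)}
\]
is holomorphic in $z$, so it is killed by $\Pi$. Since $\Pi E_k=W_k$, we have
$\Pi\eta^\od_{g,n+1}=\eta_{g,n+1}$. This is the recursion~\eqref{eq:TR}, and
\eqref{eq:main} is proved for $n\geq1$.

\subsubsection{Constant terms}
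Let $n=0$ and $g\geq2$. The operator
$\sum_dq_d^\T\partial_d+2\hbar\partial_\hbar$ commutes with every term
of~\eqref{eq:rhat}. By Theorem~\ref{thm:WK} it multiplies $Z_0$, and hence $Z$,
by $-N/24$. At $v=0$ this gives $\one^\T\partial_1F_g(0)=(2g-2)F_g(0)$.

On the other hand, inserting~\eqref{eq:BW} into $\Pi W^i_k=W^i_k$ gives
\[
\Res_z\ W^i_k(z)\int_0^zE^j_{-l-1}=(-1)^k\delta_{kl}\,\delta_{ij}.
\]
The principal part of $\omega_{g,1}=\eta_{g,1}$ is odd, so only
$(y\,dx)^\od=E_{-2}\one$ contributes to the residue in~\eqref{eq:Fg}. That
residue is therefore $-\one^\T\partial_1F_g(0)$, and $\omega_{g,0}=F_g(0)$.
\qed

\begin{remark}\label{rem:conventions}
We compare Theorem~\ref{thm:main} with the statement in the 2012 preprint
of~\cite{DOSS}.

First, that text defines $W_k$ without the projection $\Pi$. In its Section~3.5
it imposes a relation on $B$ that expresses $Dd\xi_k$ through $d\xi_{k+1}$ and
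$d\xi_0$. Under this relation $D^kd\xi_0$ already lies in the image of $\Pi$, so
\[
W_k=D^kd\xi_0=d\Big(\Big(-\frac1z\frac{\partial}{\partial z}\Big)^k\xi_0\Big).
\]
The same holds if the coefficients of $B_{\reg}$ not prescribed
by~\eqref{eq:dictB} are set to zero: then all $d\xi_k$ are odd, and
$W_k=E_k=D^kd\xi_0$. With definition~\eqref{eq:W}, no condition on these
coefficients is needed.

Second, the preprint has $-\frac1{2z}\frac\partial{\partial z}$ in place of
$-\frac1z\frac\partial{\partial z}$, which multiplies $W_k$ by $2^{-k}$. This
factor has to be removed. For $N=1$, $R=\Delta^{1/2}=1$ and $B=B_{\KdV}$, we
have $\omega_{1,1}=dz/(8z^4)$ and $F_1=v^{1,1}/24+\cdots$, which forces
$W_1=3\,dz/z^4$. We have also made explicit the factor $1/n!$ that converts a
symmetric form into a polynomial. Both normalizations agree with~\cite{XZ}.
\end{remark}

\begin{remark}
The signs can be tested on $N=1$, $\Delta^{1/2}=1$, $R(a)=e^{ra}$. Here
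\begin{align*}
(y(z)-y(-z))\,dx&=-2z^2\Big(1-\frac{rz^2}3+\cdots\Big)dz,\\
B(z,-z)&=-\Big(\frac1{4z^2}+r\Big)dz^2+O(z^2).
\end{align*}
Since $W_1=d\xi_1+r\,d\xi_0$, the recursion gives
\[
\omega_{1,1}=\tfrac1{24}d\xi_1+\tfrac{13r}{24}d\xi_0
=\tfrac1{24}W_1+\tfrac r2W_0 .
\]
On the Givental side,
$A=-r\big(v_0\partial_1-\partial_2-\frac\hbar2\partial_0^2+\cdots\big)$. The
coefficient of $v_0$ in $F_1$ is therefore
$-r\big(\frac1{24}-\frac1{24}-\frac12\big)=\frac r2$, in agreement
with~\eqref{eq:main}.
\end{remark}

\end{document}
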